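\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\m}{\mathbf}
\newcommand{\rd}{{/}}
\newcommand{\ld}{{\backslash}}
\newcommand{\inv}{{\sim}}
\newcommand{\tw}{\mathbf{n}}
\newcommand{\Tw}{\mathbf{Tw}}
\newcommand{\Tower}{\textnormal{\textsc{Tower}}}
\newcommand{\ph}{\mathsf{ph}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\tile}{\mathsf{tile}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\vlt}{\mathrm{lt}}
\newcommand{\veq}{\mathrm{eq}}
\newcommand{\vgt}{\mathrm{gt}}
\newcommand{\vnx}{\mathrm{next}}

\allowdisplaybreaks

\begin{document}

\title[The complexity of distributive residuated lattices]{Twist structures and the complexity of distributive residuated lattices}
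\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equational theory of distributive residuated lattices is \Tower-complete; in particular, it cannot be decided in elementary time. The same holds in the presence of any combination of commutativity, integrality and a cyclic involution, for distributive Kalman lattices and distributive Nelson conucleus algebras, and for the contraction-free relevant logic RW. The lower bound rests on the fact that rebracketing a product of prime filters around the pentagon of associativity need not lead back to the same filters. We use this to run nested counters inside a single product. Twist structures carry both the lower bound and the finite model property over to the involutive varieties.
\end{abstract}

\maketitle

\section*{Introduction}

Many of the residuated lattices that occur in logic have a distributive lattice reduct and an involution. The commutative algebras of this kind are the models of RW, the relevant logic R without contraction. They include MV-algebras, Sugihara monoids, and the algebras of Nelson's constructive logic and of its paraconsistent version.

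Twist structures are a tool for reducing questions about involutive algebras to questions about algebras without involution. They go back to Kalman \cite{Kal} and were developed for residuated lattices in \cite{TW,BC}. Busaniche, Galatos and Marcos \cite{BGM} showed that every cyclic involutive residuated lattice with a Nelson conucleus embeds into a twist structure over the image of the conucleus. For Nelson's logic the reduction ends in Heyting algebras, from which decidability and the finite model property are inherited \cite{Kra}. For distributive involutive algebras in general it ends in distributive residuated lattices. In this paper we determine the complexity of the decision problem at both ends.

These problems have long been known to be decidable. Giambrone \cite{Gia} proved this in 1985 for the positive fragment $\mathrm{RW}_+$, and Brady \cite{Bra} in 1990 for RW. Kozak established the finite model property for distributive residuated lattices \cite{Koz1} and decidability in the cyclic involutive case \cite{Koz2}; Galatos and Jipsen \cite{GJ} treated many further distributive varieties. The procedures search through nested sets of formulas and give no elementary bound on the running time. To our knowledge, the best lower bound has been \textsc{Pspace}-hardness \cite{HT}. Neighboring results do not suggest an answer. Without distributivity the equational theories are \textsc{Pspace}-complete \cite{LMSS,HT}. With distributivity, adding contraction \cite{Urq}, a Boolean negation \cite{KNSS} or a Heyting implication \cite{GJKR} leads to undecidability. The non-elementary lower bounds for contraction-free logics in \cite{LS,Tan} depend on exponentials or on reusable hypotheses, neither of which is available in an equation.

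Our main result, Theorem~\ref{main}, says that the equational theory of distributive residuated lattices is complete for the class \Tower. This remains true if we add any combination of commutativity, integrality and a cyclic involution, and it holds for distributive Kalman lattices and distributive Nelson conucleus algebras. It follows that RW and $\mathrm{RW}_+$ are \Tower-complete. Thus the distributive law alone takes these theories from polynomial space beyond every fixed tower of exponentials.

The source of the complexity is associativity. If a product belongs to a prime filter, then the subproducts in any bracketing can be assigned prime filters in a coherent way, and the assignment can be adjusted whenever one pair of brackets is moved. Five moves around Mac Lane's pentagon \cite{Mac} restore the bracketing, but they need not restore the filters. We write an inequation whose failure forces one filter to change at each turn while prescribed other filters stay in place. This gives unbounded iteration inside a product of fixed length, and we use it to drive nested counters in the manner of Stockmeyer \cite{Sto}.

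Section~\ref{sec:constraints} translates constraints on bracketings into inequations, and Section~\ref{sec:count} constructs the counters. In Section~\ref{sec:finite} we obtain the upper bound. For algebras without involution this is a quantitative form of a known argument. The representation theorem of \cite{BGM} then gives the bound and the finite model property for the involutive varieties, with no need for a sequent calculus for the involution. The last section collects the results.

\section{Preliminaries}

We fix notation, state the facts about twist structures that we use, and describe the problem from which we reduce.

\subsection{Residuated lattices}

A \textbf{residuated lattice} $\m L=(L,\wedge,\vee,\cdot,\ld,\rd,e)$ is a lattice and a monoid in which $xy\le z$, $y\le x\ld z$ and $x\le z\rd y$ are equivalent; see \cite{GJKO}. It is \textbf{distributive} if its lattice reduct is, \textbf{integral} if $x\le e$ holds, and \textbf{commutative} if $xy=yx$ holds. In the last case we write $x\to y$ for $x\ld y=y\rd x$. An element $\imath$ is \textbf{cyclic} if $x\ld\imath=\imath\rd x$ for all $x$. An \textbf{involutive} residuated lattice has a further operation with $\inv\inv x=x$ and $x\ld\inv y=\inv x\rd y$; so our involutions are always cyclic.

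A \textbf{prime filter} is a nonempty lattice filter that contains $a$ or $b$ whenever it contains $a\vee b$. We allow it to be the whole lattice.

\subsection{Twist structures}

Let $\imath$ be a cyclic element of $\m L$. The \textbf{twist structure} $\Tw(\m L,\imath)$ has universe $\{(a,b)\in L^2:ab\le\imath\}$, the lattice operations of $\m L\times\m L^\partial$, the unit $(e,\imath)$, and the operations
\begin{align*}
(a,b)(a',b')&=(aa',\ b'\rd a\wedge a'\ld b), & \inv(a,b)&=(b,a),\\
(a,b)\ld(a',b')&=(a\ld a'\wedge b\rd b',\ b'a), & (a',b')\rd(a,b)&=(a'\rd a\wedge b'\ld b,\ ab').
\end{align*}
It is distributive or commutative whenever $\m L$ is. It is integral if $\m L$ is integral and $\imath$ is its least element.

A \textbf{Nelson conucleus algebra} is an involutive residuated lattice $\m A$ with an interior operator $\tw$ that preserves binary joins and products and satisfies $xy=\tw(x)y\vee x\tw(y)$. The identity map is always such an operator. The image of $\tw$ is a residuated lattice $\m A_\tw$. Its join, product and unit are those of $\m A$, and its other operations are those of $\m A$ followed by $\tw$.

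\begin{thm}[{\cite[Section 3]{BGM}}]\label{rep}
With $\tw(a,b)=(a,a\ld\imath)$, every $\Tw(\m L,\imath)$ is a Nelson conucleus algebra. Conversely, let $(\m A,\tw)$ be a Nelson conucleus algebra. Then $\tw$ is a lattice homomorphism onto $\m A_\tw$, the element $\tw(\inv e)$ is cyclic in $\m A_\tw$, and $x\mapsto(\tw(x),\tw(\inv x))$ embeds $(\m A,\tw)$ into $\Tw(\m A_\tw,\tw(\inv e))$.
\end{thm}

\textbf{Kalman lattices} are, up to isomorphism, the subalgebras of the algebras $\Tw(\m L,e)$ with $\m L$ commutative and integral \cite{BC}. They satisfy $\inv e=e$, and they are Nelson conucleus algebras under $\tw(x)=x\wedge e$ \cite[Section 4]{BGM}.

\subsection{Towers and tilings}

Put $N_0=2$ and $N_{k+1}=2^{N_k}$. The class \Tower\ consists of the problems decidable in time $N_{f(\ell)}$ on inputs of length $\ell$, for some elementary function $f$. Hardness is understood with respect to many-one reductions computable in elementary time. The class is closed under complements, and no \Tower-hard problem is decidable in elementary time \cite{Sch}.

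A \textbf{tiling system} $\mathcal T$ consists of a nonempty finite set $T$ of tiles, relations $H,V\subseteq T^2$, and two sets of tiles called \textbf{initial} and \textbf{final}. A \textbf{row} of width $N$ is a word $\tau_0\dots\tau_{N-1}$ with $\tau_0$ initial, $\tau_{N-1}$ final and $(\tau_i,\tau_{i+1})\in H$ for $i<N-1$. A row $\tau'$ \textbf{follows} $\tau$ if $(\tau_i,\tau'_i)\in V$ for all $i$. A \textbf{run} is an infinite sequence of rows, each following the previous one.

The \textbf{counter system} has the tiles $(b,c)\in\{0,1\}^2$, read as a bit and a carry. A tile is initial if $c=1$, and all tiles are final. The pair $((b,c),(b',c'))$ is in $H$ if $c'=bc$, and in $V$ if $b'\equiv b+c \pmod 2$. We identify the rows of width $N$ with the numbers $0,\dots,2^N-1$, written with the least significant bit first. Then $m'$ follows $m$ iff $m'\equiv m+1\pmod{2^N}$, and $m=2^N-1$ iff its last tile is $(1,1)$.

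The next lemma is a standard simulation.

\begin{lem}\label{tiling}
It is \Tower-hard to decide, given $\mathcal T$ and $k$ in unary, whether $\mathcal T$ has a run of width $N_k$.
\end{lem}

\begin{proof}
From an instance of a problem in \Tower\ we can compute, in elementary time, a number $k$ and a deterministic machine with the following property. Started on a blank one-sided tape, it halts on the first cell in fewer than $N_k$ steps, and it accepts iff the instance is positive. We let halting configurations repeat forever. The next symbol in a cell, including the state if the head is there, is a function of a window of three symbols, where $\#$ stands for a missing neighbor. Extend this function arbitrarily to all windows, never taking the value $\#$.

A tile consists of a counter tile, a flag in $\{0,1\}$, and a window whose middle symbol is not $\#$. The counter tiles obey the counter system. In addition, $H$ requires equal flags and correctly overlapping windows. Initial tiles have $\#$ on the left. Final tiles have $\#$ on the right, and have flag $1$ iff their counter tile is $(1,1)$. After a tile with flag $0$, the relation $V$ requires the middle symbol prescribed by the machine. After a tile with flag $1$, it requires the starting symbol if the left symbol of that tile is $\#$, and a blank otherwise. Finally, a tile with flag $1$ and left symbol $\#$ has no $V$-successor unless its middle symbol carries the accepting state.

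Every run reaches a row with flag $1$. It continues with the initial configuration and counter $0$, simulates $2^{N_k}-1$ steps, and can go on only if the machine has accepted. Conversely, an accepting computation gives a periodic run.
\end{proof}

\section{Constraints on bracketings}\label{sec:constraints}

In this section we associate an inequation with a system of constraints on the subproducts of a product, and we give a necessary condition and a sufficient condition for the inequation to fail.

\subsection{Constraint systems}

Fix $n\ge2$. An \textbf{interval} is a pair $[i,j]$ of integers with $0\le i<j\le n$, which we identify with the set of \textbf{letters} $\{i+1,\dots,j\}$. An integer $g$ is \textbf{interior} to it if $i<g<j$. We put $I=[0,n]$. Two intervals are \textbf{compatible} if one contains the other or they have no common letter.

A \textbf{bracketing} is a set of pairwise compatible intervals that contains $I$. The \textbf{parts} of a member $K$ are the maximal members properly contained in $K$, together with the letters of $K$ that belong to none of them. Parts are always listed from left to right.

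\begin{definition}
A \textbf{constraint system} $\mathcal C$ consists of a number $n$, a finite set of \textbf{attributes}, and a nonempty set of \textbf{forbidden patterns}. Each attribute $t$ has a nonempty finite range of values and is placed on an interval $K_t$ with at least two letters. A pattern is an assignment of values to some attributes whose intervals are pairwise compatible.
\end{definition}

Take variables $x_1,\dots,x_n$, and a variable $p_{t,v}$ for each attribute $t$ and each value $v$ in its range. Put
$$a_i=x_i\wedge\bigwedge\Big\{\Big(\bigvee_v p_{t,v}\Big)\rd(x_{i+1}\cdots x_j)\ :\ j>i,\ K_t=[i-1,j]\Big\}.$$
The intervals of a pattern $\pi$, together with $I$, form a bracketing. For each member $K$ we define a term $s_{\pi,K}$ recursively. Multiply the parts of $K$, reading a letter $i$ as $x_i$ and an interval $K'$ as $s_{\pi,K'}$. Then take the meet of this product with all $p_{t,\pi(t)}$ such that $t$ is in the domain of $\pi$ and $K_t=K$. The inequation of $\mathcal C$ is
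\begin{equation}\tag{$E_{\mathcal C}$}
a_1a_2\cdots a_n\ \le\ \bigvee\{s_{\pi,I}:\pi\text{ is forbidden}\}.
\end{equation}

\subsection{Configurations of prime filters}\label{sec:conf}

Suppose that $(E_{\mathcal C})$ fails under some valuation in a distributive residuated lattice, and identify terms with their values. Fix a prime filter $F_0$ that contains the left side and not the right side.

A \textbf{configuration} $\rho$ assigns prime filters to the members of a bracketing, subject to two conditions. First, $\rho(I)=F_0$. Second, for each member $K$, the filter $\rho(K)$ includes the setwise product of the parts of $K$, where a letter $i$ is read as $\{a_i\}$ and an interval $K'$ as $\rho(K')$. The assignment $I\mapsto F_0$ alone is a configuration.

Part (2) of the next lemma is the usual extension argument of relational semantics; see \cite{Res}.

\begin{lem}\label{moves}
Configurations admit the following operations.
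\begin{enumerate}
\item \textbf{Deletion}: any member other than $I$ can be removed.
\item \textbf{Insertion}: any interval compatible with all members can be added, with a suitable filter and without changing the other filters.
\item \textbf{Exchange}: if $\rho(K)=\rho'(K)$, then the part of $\rho$ inside $K$ can be replaced by the part of $\rho'$ inside $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Deletion follows from associativity of the setwise product, and exchange is immediate from the definition.

To insert a new interval $K$, let $M$ be the least member containing it. The condition for $M$ has the form $XYZ\subseteq\rho(M)$, where $Y$ is the product of the parts of $M$ inside $K$, and an empty product is $\{e\}$. The sets $X,Y,Z$ are downward directed. Consider the downset
$$J=\{y: xyz\notin\rho(M)\text{ for some }x\in X,\ z\in Z\}.$$
Two elements of $J$ have common witnesses $x,z$. Since multiplication distributes over joins and $\rho(M)$ is prime, their join is in $J$. Moreover, $J$ is disjoint from the filter ${\uparrow}Y$. By distributivity there is a prime filter $F\supseteq Y$ disjoint from $J$. Then $XFZ\subseteq\rho(M)$, and we assign $F$ to $K$.
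\end{proof}

If a configuration contains $K_t=[i-1,j]$, then $\rho(K_t)$ contains $a_i\cdots a_j$, which is below $\bigvee_vp_{t,v}$. So $p_{t,v}\in\rho(K_t)$ for some $v$. We call the first such $v$, in a fixed ordering of the range, the \textbf{value} of $t$. It depends only on $t$ and the filter $\rho(K_t)$.

\begin{lem}\label{obey}
No configuration contains the intervals of a forbidden pattern and gives its attributes the values in that pattern.
\end{lem}

\begin{proof}
Suppose that this happens for $\pi$, and delete all members other than $I$ and the intervals of $\pi$. As $a_i\le x_i$, induction gives $s_{\pi,K}\in\rho(K)$ for each remaining $K$. Hence $s_{\pi,I}\in F_0$, contrary to the choice of $F_0$.
\end{proof}

\subsection{Models and their twist structures}

For the converse direction we use finite relational structures.

\begin{definition}\label{def:model}
Let $W$ be a finite set of \textbf{worlds}, each of which has an interval as its \textbf{sort}. For worlds $u,v$ of sorts $[i,j]$ and $[j,l]$, let a set $u*v$ of worlds of sort $[i,l]$ be given; for all other pairs put $u*v=\emptyset$. Let each attribute $t$ have a value at each world of sort $K_t$. A \textbf{parse} is a finite binary tree of worlds in which every inner node belongs to the product of its two children. It \textbf{displays} a pattern $\pi$ if, for each $t$ in the domain of $\pi$, it has a node of sort $K_t$ at which $t$ has the value $\pi(t)$. These data form a \textbf{model} of $\mathcal C$ if:
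\begin{enumerate}[{(M}1{)}]
\item the extension of $*$ to subsets of $W$ is associative;
\item there is exactly one world $o_i$ of each sort $[i-1,i]$, and $o_1*\dots*o_n\neq\emptyset$;
\item no parse displays a forbidden pattern.
\end{enumerate}
\end{definition}

\begin{lem}\label{algebra}
If $\mathcal C$ has a model, then there is a finite commutative integral distributive residuated lattice $\m L$ such that $(E_{\mathcal C})$ fails in $\m L$ and in $\Tw(\m L,\imath)$ for every $\imath\in L$.
\end{lem}

\begin{proof}
We first make the product commutative. An element $\alpha$ of $\widehat W$ consists of a set $|\alpha|$ of letters and, for each maximal interval contained in $|\alpha|$, a world of that sort. We call these worlds the components of $\alpha$. Let $\langle\alpha_1,\dots,\alpha_r\rangle$ be the set of all $\alpha$ with the following properties: $|\alpha|$ is the disjoint union of the $|\alpha_i|$, and each component $u$ of $\alpha$ belongs to the product, from left to right, of those components of the $\alpha_i$ whose sorts lie in the sort of $u$.

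Put $\alpha\circ\beta=\langle\alpha,\beta\rangle$ and extend $\circ$ to subsets. This operation is commutative, and the element with no letters is a unit. In the products defining $\langle\alpha,\beta,\gamma\rangle$ we may, by (M1), group the factors that make up each maximal interval of $|\alpha|\cup|\beta|$. This shows that $(\alpha\circ\beta)\circ\gamma=\langle\alpha,\beta,\gamma\rangle$, so $\circ$ is associative. We regard $W$ as a subset of $\widehat W$. On worlds of consecutive sorts, $\circ$ agrees with $*$.

Let $L$ consist of the sets $X\subseteq\widehat W$ with $X\circ\widehat W=X$. It is closed under unions, intersections and $\circ$. Its greatest element $\widehat W$ is the unit, and $\circ$ distributes over arbitrary unions. So we obtain a finite commutative integral distributive residuated lattice $\m L$. Interpret $x_i$ as $o_i\circ\widehat W$. Interpret $p_{t,v}$ as $X\circ\widehat W$, where $X$ is the set of worlds of sort $K_t$ at which $t$ has the value $v$.

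If $K_t=[i-1,j]$, then $x_i\cdots x_j\le\bigvee_vp_{t,v}$, because $t$ has a value at every world of that sort. Hence $a_i=x_i$ in $\m L$, and by (M2) the left side of $(E_{\mathcal C})$ contains a world of sort $I$.

On the other hand, let $\alpha\in s_{\pi,K}$. We claim that $|\alpha|\supseteq K$, and that if $|\alpha|=K$, then $\alpha$ is the root of a parse displaying the restriction of $\pi$ to the attributes placed inside $K$. Indeed, $\alpha$ lies in a product with one factor for each part of $K$, and by induction the letters of each factor include that part. If $|\alpha|=K$, then disjointness forces each factor to have exactly the letters of its part, and we can join the parses of the factors. Also, a world of sort $K_t$ belongs to $p_{t,v}$ only if $t$ has the value $v$ there. This proves the claim. By (M3), the right side of $(E_{\mathcal C})$ contains no world of sort $I$. Thus $(E_{\mathcal C})$ fails in $\m L$.

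In $\Tw(\m L,\imath)$, interpret a variable with value $a$ in $\m L$ as $(a,a\to\imath)$. Pairs of this form are closed under products, so every denominator in $(E_{\mathcal C})$ has this form. If $a'b'\le\imath$, then $a\to a'\le b'\to(a\to\imath)$, so the first coordinate of $(a',b')\rd(a,a\to\imath)$ is $a'\rd a$. The first projection also preserves meets, joins and products. It therefore sends the two sides of $(E_{\mathcal C})$ to their values in $\m L$, and the inequation fails again.
\end{proof}

\section{Counting around the pentagon}\label{sec:count}

Throughout this section we fix a tiling system $\mathcal T$ and a number $k$. We construct a constraint system whose inequation fails exactly when $\mathcal T$ has a run of width $N_k$.

\subsection{Registers and their attributes}

For $j\le k$ let $D_j=\{0,\dots,N_j-1\}$, where $m'$ follows $m$ if $m'\equiv m+1\pmod{N_j}$. Let $D_{k+1}$ be the set of rows of $\mathcal T$ of width $N_k$. For $1\le j\le k+1$, the set $D_j$ thus consists of the rows of width $N_{j-1}$ of a system $\mathcal T_j$, namely the counter system if $j\le k$ and $\mathcal T$ if $j=k+1$. The positions in these rows are the elements of $D_{j-1}$.

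Put $n=2^{k+4}-2$. We define \textbf{blocks} from the top down; a block of level $j$ is an interval with $2^{j+2}-2$ letters. The only block of level $k+2$ is $I$. A block $P$ of level $j+1$ consists, from left to right, of one letter, two blocks $P'$ and $P''$ of level $j$, and one more letter. We call $P'$ and $P''$ \textbf{siblings}. A \textbf{register} is a block other than $I$.

The \textbf{cut} of a register of level $0$ is its only interior integer. The cut of a register $R$ of higher level is the cut of $R'$. For a block $P=[l,r]$ of positive level, the \textbf{scope} of $P'$ is $[l,r-1]$ and the scope of $P''$ is $[l+1,r]$. Thus the scope of a register extends beyond the register at both ends, and the cuts of the register and of its sibling are distinct and interior to the scope.

We write $R<S$ if $R$ and $S$ are registers of the same level and $R$ lies to the left of $S$. In that case $[R,S]$ denotes the least interval containing both.

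Let $R=[l,r]$ be a register with cut $g$, and let $[a,b]$ contain its scope. The cyclic sequence
\begin{equation}\label{pentagon}
[l,r],\quad[a,r],\quad[a,g],\quad[g,b],\quad[l,b]
\end{equation}
is a \textbf{pentagon} of $R$. Its five pairs of consecutive intervals are compatible, and they are the five bracketings of the four factors $[a,l],[l,g],[g,r],[r,b]$.

The system $\mathcal C=\mathcal C(\mathcal T,k)$ has the following attributes.
\begin{itemize}
\item For each register $R$ and each interval $K$ in one of its pentagons, $\ph_R^K\in\{0,1\}$ is placed on $K$. We write $\ph_R$ for $\ph_R^R$ and call it the \textbf{phase} of $R$.
\item For each register $R$ of level at most $k$, $\last_R\in\{0,1\}$ is placed on $R$.
\item For each register $R$ of level $j\ge1$, $\tile_R$ ranges over the tiles of $\mathcal T_j$ and is placed on $R'$.
\item For $R<S$, $\rel_{R,S}$ is placed on $[R,S]$. Its range is $\{\veq,\vnx\}$ if $R,S$ are siblings, and $\{\vlt,\veq,\vgt\}$ otherwise.
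\end{itemize}
A register $R$ of level $j$ is meant to hold an element of $D_j$. For $j\ge1$ the register $R'$ holds a position, and $\tile_R$ is the tile of $R$ at that position.

Each instance of the conditions below concerns at most seven attributes, placed on pairwise compatible intervals. The forbidden patterns are the assignments that violate an instance.

\begin{enumerate}[{(C}1{)}]
\item For consecutive intervals $K,K'$ of a pentagon \eqref{pentagon} of $R$ we have $\ph_R^K=\ph_R^{K'}$, except that $\ph_R^{[a,g]}\ne\ph_R^{[g,b]}$.
\item For siblings $R<S$, we have $\rel_{R,S}=\veq$ iff $\ph_R=\ph_S$.
\item Let $R<S$ be siblings and let $S<Q$. If $\ph_R=\ph_S$, then $\rel_{R,Q}=\rel_{S,Q}$. If $\ph_R\ne\ph_S$ and $\last_R=1$, then $\rel_{R,Q}\ne\vlt$ and $\rel_{S,Q}\ne\vgt$. If $\ph_R\ne\ph_S$ and $\last_R=0$, then
$$(\rel_{R,Q},\rel_{S,Q})\in\{(\vlt,\vlt),(\vlt,\veq),(\veq,\vgt),(\vgt,\vgt)\}.$$
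\item Let $R<S$ have level $0$. If $\rel_{R,S}=\veq$, then $\last_R=\last_S$. If $\rel_{R,S}=\vnx$, then $\last_R\ne\last_S$.
\item Let $R<S$ have level $j\ge1$, and suppose that $\rel_{R',S'}=\veq$. If $\rel_{R,S}=\veq$, then $\tile_R=\tile_S$. If $\rel_{R,S}=\vnx$, then $(\tile_R,\tile_S)$ is in the relation $V$ of $\mathcal T_j$.
\item Let $R<S$ have level $j\ge1$, and suppose that $\rel_{R,S}=\rel_{R'',S'}=\veq$ and $\ph_{R'}\ne\ph_{R''}$. If $\last_{R'}=0$, then $(\tile_R,\tile_S)$ is in the relation $H$ of $\mathcal T_j$. If $\last_{R'}=1$, then $\tile_R$ is final and $\tile_S$ is initial.
\item Let $R$ have level $j$ with $1\le j\le k$. If $\last_{R'}=1$, then $\last_R=1$ iff $\tile_R=(1,1)$.
\end{enumerate}

The inequation $(E_{\mathcal C})$ can be written down in time polynomial in $2^k$ and the size of $\mathcal T$.

\subsection{From a refutation to a run}

Assume that $(E_{\mathcal C})$ fails in a distributive residuated lattice, and consider configurations as in Section~\ref{sec:conf}. By Lemma~\ref{obey}, a configuration satisfies every instance of (C1)--(C7) whose intervals it contains.

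\begin{lem}\label{flip}
Suppose that a configuration contains a register $R$, and that every member properly containing $R$ contains its scope. Then there is a configuration in which $R$ has the opposite phase, and in which the members not contained in $R$ and their filters are unchanged.
\end{lem}

\begin{proof}
Let $R=[l,r]$, and let $[a,b]$ be the least member properly containing it. Delete the members properly contained in $R$. Every remaining member other than $R$ contains $[a,b]$, is disjoint from it, or lies in $[a,l]$ or $[r,b]$. So it is compatible with all the intervals in \eqref{pentagon}. Go once around this pentagon, at each step inserting the next interval and then deleting the previous one. After five steps $R$ is a member again, and by (C1) its phase has changed.
\end{proof}

We call this operation \textbf{flipping} $R$.

Say that the level $j\le k+1$ is \textbf{readable} if we can assign an element $\val_R(F)\in D_j$ to each register $R$ of level $j$ and each filter $F$ that occurs at $R$ in some configuration, so that the following conditions hold. Within a configuration we write $\val_R$ for $\val_R(\rho(R))$.
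\begin{enumerate}[{(R}1{)}]
\item Let $R<S$ have level $j$, and let a configuration contain $R$, $S$ and $[R,S]$. If $\rel_{R,S}=\veq$, then $\val_R=\val_S$. If $\rel_{R,S}=\vnx$, then $\val_S$ follows $\val_R$.
\item If $j\le k$, then in every configuration containing $R$ we have $\last_R=1$ iff $\val_R=N_j-1$.
\end{enumerate}

Condition (R1) does not say that equal values are marked with $\veq$. This converse is needed in order to compare rows position by position. We obtain it in part (3) below by counting from one value to the other.

\begin{lem}\label{count}
Suppose that the level $j$ is readable, and let $P$ be a block of level $j+1$.
\begin{enumerate}
\item In a configuration containing $P'$ and $P''$, their values are equal if their phases are equal. Otherwise $\val_{P''}$ follows $\val_{P'}$.
\item Let $F$ occur at $P$. There are $m_0,m_1,\ldots\in D_j$, each following the previous one, such that for every $i$ some configuration has $F$ at $P$, $\val_{P'}=m_i$, $\val_{P''}=m_{i+1}$ and $\ph_{P'}\neq\ph_{P''}$. If $j\le k$, then every element of $D_j$ is among the $m_i$.
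\item Let $R\in\{P',P''\}$ and $P''<Q$. If a configuration contains $R$, $Q$ and $[R,Q]$, and $\val_R=\val_Q$, then $\rel_{R,Q}=\veq$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Keep only $I,P',P''$, insert $[P',P'']$, and apply (C2) and (R1).

(2) Start with only $I$ and $P$, and insert $P'$ and $P''$. Both scopes lie in $P$, so either register can be flipped while the filters of $P$ and of the other register are retained. Flip $P''$ if necessary to make the phases different. From then on flip $P'$ and $P''$ alternately. By (1), flipping $P'$ gives it the value of $P''$, and flipping $P''$ then gives $P''$ a value that follows this one.

(3) Here $j\le k$, as there are only two registers of level $k+1$. Fix the filter at $Q$, and let $m$ be its value. For $X\in\{P',P''\}$, say that $X$ attains $(i,r)$ if some configuration containing $X$, $Q$ and $[X,Q]$ has the fixed filter at $Q$, $\val_X=i$ and $\rel_{X,Q}=r$.

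From such a configuration we can pass to one that contains all of
$$P',\quad P'',\quad Q,\quad[P',Q],\quad[P'',Q],$$
retains the filters at $X$, $Q$ and $[X,Q]$, and has $\ph_{P'}$ and $\ph_{P''}$ equal or different, as we choose. To see this, first keep only $I,X,Q,[X,Q]$. If $X=P'$, insert $P''$, flip it if necessary, and insert $[P'',Q]$. The flip is allowed because $Q$ lies to the right of $P$, so that $[P',Q]$ contains the scope of $P''$. If $X=P''$, insert $P'$, flip it if necessary, and insert $[P',Q]$. This flip is allowed because at that moment only $I$ properly contains $P'$.

Choosing equal phases, we see from (1) and (C3) that $P'$ and $P''$ attain the same pairs. Choosing different phases, with $X=P'$ and $X=P''$ respectively, we obtain from (1), (R2) and (C3):
\begin{itemize}
\item if $(i,\vlt)$ is attained, then $i<N_j-1$ and $(i+1,\vlt)$ or $(i+1,\veq)$ is attained;
\item if $(i,\vgt)$ is attained, then $i>0$ and $(i-1,\vgt)$ or $(i-1,\veq)$ is attained.
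\end{itemize}
By (R1), $(i,\veq)$ can be attained only for $i=m$. It follows that $(i,\vlt)$ can be attained only for $i<m$, and $(i,\vgt)$ only for $i>m$.
\end{proof}

\begin{lem}\label{readable}
Every level $j\le k+1$ is readable. Consequently, $\mathcal T$ has a run of width $N_k$.
\end{lem}

\begin{proof}
For $j=0$ put $\val_R=\last_R$ and use (C4). Now let $j\ge1$ and assume that the level $j-1$ is readable. Let $F$ occur at a register $R$ of level $j$. Say that $F$ shows the tile $\tau$ at the position $i$ if some configuration containing $R'$ has $F$ at $R$, $\val_{R'}=i$ and $\tile_R=\tau$. By Lemma~\ref{count}(2), $F$ shows at least one tile at every position. We claim:

\smallskip
$(\ast)$ Let $R<S$ have level $j$, and let a configuration containing $[R,S]$ have $F$ at $R$ and $G$ at $S$. Suppose that $F$ shows $\tau$ and $G$ shows $\tau'$ at the same position. If $\rel_{R,S}=\veq$, then $\tau=\tau'$. If $\rel_{R,S}=\vnx$, then $(\tau,\tau')\in V$.
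\smallskip

Indeed, by exchange we can install inside $R$ and $S$ the configurations that show these tiles. Keep only $I,[R,S],R',S'$, and insert $[R',S']$. Then $\rel_{R',S'}=\veq$ by Lemma~\ref{count}(3), and (C5) gives $(\ast)$.

Consider any filter occurring at a register of level $j$. Keep only $I$ and this register, insert its sibling, and flip the sibling if necessary to make the phases equal. Name the two registers $R<S$, name their filters $F$ and $G$, and insert $[R,S]$. By (C2), $\rel_{R,S}=\veq$. Both filters show a tile at every position, so $(\ast)$ implies that each shows exactly one tile $\tau_i$ at the position $i$, the same for both.

We check that these tiles form a row. Fix a position $i$, and let $i^+\in D_{j-1}$ follow it. By Lemma~\ref{count}(2) and exchange we can arrange that
$$\val_{R'}=i,\qquad \val_{R''}=\val_{S'}=i^+,\qquad \ph_{R'}\ne\ph_{R''}.$$
Keep only $I,[R,S],R',R'',S'$, and insert $[R'',S']$. Then $\rel_{R'',S'}=\veq$ by Lemma~\ref{count}(3). By (C6) and (R2), $(\tau_i,\tau_{i+1})\in H$ if $i$ is not the last position. If it is, then $\tau_i$ is final and $\tau_0$ is initial.

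We may therefore define the value of a filter as the row that it shows. Condition (R1) follows from $(\ast)$. For $j\le k$, condition (R2) follows from (C7), applied to a configuration showing the tile at the last position. This completes the induction.

Finally, Lemma~\ref{count}(2) for $j=k+1$ and $P=I$ gives a run.
\end{proof}

\subsection{From a run to a model}

Assume now that $\mathcal T$ has a run of width $N_k$. Some row occurs twice in it. Let $D_{k+1}^\circ$ be the set of rows on the resulting cycle, and let $D_j^\circ=D_j$ for $j\le k$. Every element of $D_j^\circ$ follows an element of $D_j^\circ$ and is followed by one.

With each register $R$ of level $j$ we associate three \textbf{slots}. The \textbf{content} $c_R$ holds a value in $D_j^\circ$ together with a phase in $\{0,1\}$. Each of the two \textbf{marks} $\lambda_R$ and $\mu_R$ holds an element of $\{0,1\}$. By the cut of a slot we mean the cut of its register. Certain pairs of slots are \textbf{linked} by a condition:
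\begin{itemize}
\item for siblings $R<S$, the values of $c_R$ and $c_S$ are equal if their phases are equal, and otherwise the value of $c_S$ follows that of $c_R$;
\item $\lambda_R$ is the phase of $c_R$;
\item $\mu_R$ is the phase of $c_R$;
\item $\lambda_R\ne\mu_R$.
\end{itemize}
A filling of some of the slots is \textbf{consistent} if it satisfies each condition whose two slots it fills. No consistent filling covers all three slots of a register, and the next definition ensures that a parse never has to do so.

Let $R$ have cut $g$ and scope $[a_0,b_0]$. At an interval $K=[a,b]$,
\begin{itemize}
\item $c_R$ is \textbf{visible} if $g$ is interior to $K$ and $K$ does not contain $[a_0,b_0]$;
\item $\lambda_R$ is visible if $b=g$ and $a\le a_0$;
\item $\mu_R$ is visible if $a=g$ and $b\ge b_0$.
\end{itemize}
A world of sort $K$ is a consistent filling of exactly the slots visible at $K$, tagged with $K$. For worlds $u,v,w$ of sorts $[i,j],[j,l],[i,l]$, we put $w\in u*v$ iff the three fillings agree on common slots and their union is consistent.

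\begin{lem}\label{glue}
The worlds in any parse agree on common slots, and their union is consistent.
\end{lem}

\begin{proof}
We first prove a separation property. Let $K\subseteq M$ be intervals, and let $K'$ either contain $M$ or be disjoint from it. Let $\sigma$ be visible at $K$ and $\sigma'$ at $K'$, where these slots are equal or linked. We claim that one of them is visible at $M$.

Suppose that $\sigma$ is not. We show that the cut of $\sigma'$ is interior to $M$. If $\sigma=c_R$, then $M$ contains the scope of $R$, and the cut of $\sigma'$ is interior to this scope. If $\sigma=\lambda_R$, then its cut is the right end of $K$. It is not the right end of $M$, since otherwise $\sigma$ would be visible at $M$. So it is interior to $M$, and $\sigma'$ has the same cut. The case $\sigma=\mu_R$ is symmetric.

As $\sigma'$ is visible at $K'$, this interval has a letter next to the cut of $\sigma'$. Hence it meets $M$, and so it contains $M$. Thus the cut is interior to $K'$. It follows that $\sigma'$ is a content whose scope is not contained in $K'$, and such a content is visible at $M$. This proves the claim.

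Now argue by induction on the size of a parse with more than one node. Remove two leaves with a common parent, of sort $M$. The union of the remaining worlds is consistent by induction, and the union of the two leaves and their parent is consistent by definition. Both extend the parent, and every remaining sort contains $M$ or is disjoint from it. By the claim, a slot filled by both unions is visible at $M$, so they agree on it. Again by the claim, any two linked slots that are filled lie together in one of the unions.
\end{proof}

\begin{lem}\label{assoc}
The operation $*$ is associative.
\end{lem}

\begin{proof}
Let $z\in(u*v)*w$, where $u,v,w$ have sorts $A=[a,g]$, $B=[g,h]$, $C=[h,b]$ and $z$ has sort $K=[a,b]$. By Lemma~\ref{glue}, the union of $u,v,w,z$ is consistent. It suffices to extend it consistently to the slots visible at $[g,b]$. The restriction $y$ to those slots then satisfies $y\in v*w$ and $z\in u*y$.

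Call a slot new if it is visible at $[g,b]$ but at none of $A,B,C,K$. A mark $\lambda_R$ visible at $[g,b]$ is visible at $K$. A content visible at $[g,b]$ whose cut is not $h$ is visible at $B$ or $C$. So each new slot is either a content with cut $h$ or a mark $\mu_R$ with cut $g$. No two such slots are linked, and we can fill them independently.

Let $c_R$ be new. Among $A,B,C,K$, the mark $\lambda_R$ can be visible only at $B$, and $\mu_R$ only at $C$. They are not both filled, since otherwise $[g,b]$ would contain the scope of $R$. Choose the phase of $c_R$ to agree with the filled mark, if there is one. If the content of the sibling is filled, its link asks for the same value, a successor, or a predecessor, according to the phases and the order of the siblings. Such a value exists in $D_j^\circ$, where $j$ is the level of $R$.

Let $\mu_R$ be new. Among $A,B,C,K$, the mark $\lambda_R$ can be visible only at $A$, and $c_R$ only at $K$. If $\lambda_R$ is visible at $A$, then $K$ contains the scope of $R$, and $c_R$ is not visible there. So at most one slot linked to $\mu_R$ is filled, and we can satisfy its condition.

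This proves $(u*v)*w\subseteq u*(v*w)$. The mirror image of the argument gives the other inclusion.
\end{proof}

\begin{lem}\label{model}
The system $\mathcal C(\mathcal T,k)$ has a model.
\end{lem}

\begin{proof}
We have verified (M1). No slot is visible at an interval with one letter, so each such interval is the sort of exactly one world. Fill all contents of level $j$ with one fixed element of $D_j^\circ$ and the phase $0$, fill every $\lambda_R$ with $0$, and leave every $\mu_R$ empty. This filling is consistent and covers the slots visible at each $[0,i]$. Its restrictions to these intervals show that $o_1*\dots*o_n\ne\emptyset$. So (M2) holds.

We define the attributes at a world as follows.
\begin{itemize}
\item In the notation of \eqref{pentagon}, $\ph_R^{[a,g]}$ is $\lambda_R$ and $\ph_R^{[g,b]}$ is $\mu_R$. On the other three intervals, $\ph_R^K$ is the phase of $c_R$.
\item For $R$ of level $j\le k$, $\last_R=1$ iff $c_R$ has the value $N_j-1$.
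\item $\tile_R$ is the tile of the row in $c_R$ at the position in $c_{R'}$.
\item For siblings, $\rel_{R,S}$ is $\veq$ or $\vnx$ according as the phases of $c_R$ and $c_S$ are equal or different. For other pairs it is $\vlt$, $\veq$ or $\vgt$ according as the number in $c_R$ is less than, equal to or greater than the number in $c_S$.
\end{itemize}
In each case the slots used are visible at the interval of the attribute. This is because the scope of a register extends beyond it at both ends, and because $R$ and $R'$ have the same cut.

By Lemma~\ref{glue}, all the attributes in a parse are computed from one consistent filling. Hence (C1) follows from the three links among $c_R,\lambda_R,\mu_R$, and (C2) holds by definition. By the link between siblings, $\veq$ always implies equal values and $\vnx$ always implies consecutive values. This gives (C4) and (C5). In (C3), the registers $R,S$ hold equal numbers, or $N_j-1$ and $0$, or $i$ and $i+1$, in the three respective cases, and the stated comparisons with the number in $Q$ follow. In (C6), the registers $R,S$ hold the same row, and the position in $S'$ follows the position in $R'$. So (C6) holds by the definition of a row. Finally, (C7) is the description of the greatest number in the counter system. Thus (M3) holds.
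\end{proof}

Lemmas~\ref{algebra}, \ref{readable} and \ref{model} combine to give the reduction.

\begin{thm}\label{reduction}
From a tiling system $\mathcal T$ and a number $k$ in unary one can compute, in exponential time, an inequation in the language $\{\wedge,\vee,\cdot,\rd\}$ with the following properties.
\begin{enumerate}
\item If $\mathcal T$ has no run of width $N_k$, then it holds in every distributive residuated lattice.
\item If $\mathcal T$ has such a run, then it fails in some finite commutative integral distributive residuated lattice $\m L$, and in $\Tw(\m L,\imath)$ for every $\imath\in L$.
\end{enumerate}
\end{thm}

\section{Finite models}\label{sec:finite}

We turn to the upper bound. Say that a variety has \textbf{tower-bounded countermodels} if there is an elementary function $f$ such that every equation of length $\ell$ that fails in the variety fails in a member with at most $N_{f(\ell)}$ elements. If the variety is finitely based, then an exhaustive search places its equational theory in \Tower.

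\subsection{Algebras with a cyclic element}

The next proof follows the method of Okada and Terui \cite{OT}, as adapted to distributive lattices in \cite{Koz1,GJ}. We give it because we need both the bound and the cyclic constant.

\begin{lem}\label{fmp}
Let $\mathcal V$ be the variety of distributive residuated lattices with a cyclic constant $\imath$, or a subvariety defined by some of $xy=yx$, $x\le e$ and $\imath\le x$. Then $\mathcal V$ has tower-bounded countermodels. The same holds when the constant and the last of these axioms are omitted.
\end{lem}

\begin{proof}
Suppose that $u\le v$ fails in $\mathcal V$. Write $|t|$ for the number of nodes of a term $t$, put $\ell=|u|+|v|$, and let $\Sigma$ consist of the subterms of $u,v$ and the constant $\imath$, if present.

Let $B$ be the algebra freely generated by $\Sigma$ with a monoid structure $(\circ,\varepsilon)$ and a semilattice operation $\sqcap$, with no laws connecting the two. Reading $\circ,\varepsilon,\sqcap$ as $\cdot,e,\wedge$, each element of $B$ denotes a term, up to equivalence in $\mathcal V$. Define a weight by $\wt(t)=|t|$ for $t\in\Sigma$, $\wt(\varepsilon)=0$, and
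$$\wt(X\circ Y)=\wt(X)+\wt(Y),\qquad\wt(X\sqcap Y)=\max(\wt(X),\wt(Y)).$$
Let $w_j$ be the number of elements of weight at most $j$. Only $\varepsilon$ has weight $0$. An element of weight at most $j+1$ is a meet of elements each of which is $\varepsilon$, a member of $\Sigma$, or a product of two elements of weight at most $j$. Hence
\begin{equation}\label{size}
w_0=1,\qquad w_{j+1}\le2^{\ell+2+w_j^2}.
\end{equation}

For $X\in B$ and $t\in\Sigma$, write $X\vdash t$ if $\wt(X)+|t|>\ell$ or $X\le t$ holds in $\mathcal V$. Let $U[\ ]$ range over expressions built from elements of $B$ and exactly one hole. Call a subset of $B$ closed if it is an intersection of sets $\{X:U[X]\vdash t\}$, and let $\gamma$ be the corresponding closure operator. Every closed set contains all elements of weight greater than $\ell$, so there are at most $2^{w_\ell}$ closed sets.

The preimage of a closed set under $X\mapsto X\circ Y$, $X\mapsto Y\circ X$ or $X\mapsto X\sqcap Y$ is closed. So $\gamma$ is a nucleus on the powerset of $B$ for each of the two operations. Therefore the closed sets form a residuated lattice $\m L$ (see \cite{GJKO}). Its product is $\gamma(Z\circ Z')$, its join is $\gamma(Z\cup Z')$, its unit is $\gamma\{\varepsilon\}$, and its meet and divisions are those of the powerset. Moreover, the operation $\gamma(Z\sqcap Z')$ distributes over joins. This operation is intersection, since $X\sqcap X=X$ and $U[X]\vdash t$ implies $U[X\sqcap Y]\vdash t$. So $\m L$ is distributive.

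Put $[t]=\{X:X\vdash t\}$. Interpret each variable $p$ as $[p]$ and the constant $\imath$ as $[\imath]$. The latter is cyclic, because $X\circ Y\vdash\imath$ iff $Y\circ X\vdash\imath$. The three optional axioms give, respectively, the implications
$$U[X\circ Y]\vdash t\Rightarrow U[Y\circ X]\vdash t,\qquad U[\varepsilon]\vdash t\Rightarrow U[X]\vdash t,\qquad X\vdash\imath\Rightarrow U[X]\vdash t.$$
So each of them passes from $\mathcal V$ to $\m L$, and $\m L\in\mathcal V$.

For terms in $\Sigma$ we have $t\vdash t$, and $\vdash$ obeys the following rules and the mirror images of the last two:
\begin{align*}
U[\varepsilon]\vdash r&\Rightarrow U[e]\vdash r, & &\Rightarrow\varepsilon\vdash e,\\
U[t_i]\vdash r&\Rightarrow U[t_1\wedge t_2]\vdash r, & X\vdash t_1,\ X\vdash t_2&\Rightarrow X\vdash t_1\wedge t_2,\\
U[t_1]\vdash r,\ U[t_2]\vdash r&\Rightarrow U[t_1\vee t_2]\vdash r, & X\vdash t_i&\Rightarrow X\vdash t_1\vee t_2,\\
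U[t_1\circ t_2]\vdash r&\Rightarrow U[t_1t_2]\vdash r, & X\vdash t_1,\ Y\vdash t_2&\Rightarrow X\circ Y\vdash t_1t_2,\\
X\vdash t_1,\ U[t_2]\vdash r&\Rightarrow U[X\circ(t_1\ld t_2)]\vdash r, & t_1\circ X\vdash t_2&\Rightarrow X\vdash t_1\ld t_2.
\end{align*}
Indeed, each rule preserves validity in $\mathcal V$, and the total weight of its conclusion is at least that of each premise.

Let $\bar t$ be the value of $t\in\Sigma$ in $\m L$. Induction on $t$ gives $t\in\bar t\subseteq[t]$; the left column yields the membership and the right column the inclusion. For example, let $t=t_1\ld t_2$. If $X\in\bar t_1$, then $X\vdash t_1$, so $X\circ t$ lies in every closed set containing $t_2$, and in particular in $\bar t_2$. Hence $t\in\bar t$. If $X\in\bar t$, then $t_1\circ X\in\bar t_2\subseteq[t_2]$, so $X\vdash t$.

Since $u\vdash v$ is false, we obtain $u\in\bar u\setminus\bar v$. So $u\le v$ fails in $\m L$. By \eqref{size}, the size of $\m L$ is bounded by a tower of height linear in $\ell$.
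\end{proof}

\subsection{Transfer along the twist construction}

The translation below splits each term into a positive and a negative part. It is the algebraic form of a device familiar from Nelson's logic \cite{Kra}, and it is related to the signed formulas of \cite{Bra}.

\begin{lem}\label{twistfmp}
The following varieties have tower-bounded countermodels: distributive involutive residuated lattices, with or without commutativity and with or without integrality; distributive Kalman lattices; and distributive Nelson conucleus algebras.
\end{lem}

\begin{proof}
The elements of $\Tw(\m L,\imath)$ are exactly the pairs $(y,z\wedge y\ld\imath)$ with $y,z\in L$. Substitute such a pair, with new variables, for each variable of a term $t$, and expand the twist operations, including $\tw$. We obtain two terms $t^+,t^-$ of length at most exponential in that of $t$. An equation $s=t$ holds in $\Tw(\m L,\imath)$ iff both $s^+=t^+$ and $s^-=t^-$ hold in $(\m L,\imath)$.

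For each variety $\mathcal K$ in the statement it therefore suffices to find a variety $\mathcal V$ with tower-bounded countermodels such that the twist structures over $\mathcal V$ belong to $\mathcal K$ and every member of $\mathcal K$ embeds into one of them. We use Theorem~\ref{rep} and Lemma~\ref{fmp}.

For distributive Nelson conucleus algebras, take all distributive pairs $(\m L,\imath)$. Here $\m A_\tw$ is distributive because its lattice reduct is a homomorphic image of that of $\m A$.

For distributive Kalman lattices, take the commutative integral distributive residuated lattices, with $e$ in the role of $\imath$, and use $\tw(x)=x\wedge e$.

For the remaining varieties use the identity conucleus, which embeds $\m A$ into $\Tw(\m A,\inv e)$. Take the distributive pairs $(\m L,\imath)$, adding $xy=yx$ in the commutative case, and both $x\le e$ and $\imath\le x$ in the integral case. In the latter case $\inv e$ is indeed the least element of $\m A$.
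\end{proof}

\section{The complexity of the equational theories}

We can now put the two bounds together.

\begin{thm}\label{main}
Each of the following varieties has a \Tower-complete equational theory:
\begin{enumerate}
\item distributive residuated lattices, and the subvarieties defined by commutativity, integrality, or both;
\item distributive involutive residuated lattices, and the subvarieties defined by commutativity, integrality, or both;
\item distributive Kalman lattices and distributive Nelson conucleus algebras.
\end{enumerate}
Each of them is generated by its finite members, but in none of them is the size of a smallest countermodel bounded by an elementary function of the length of the equation.
\end{thm}

\begin{proof}
Lemmas~\ref{fmp} and \ref{twistfmp} give the finite model property and membership in \Tower.

Let $\m L$ be a finite commutative integral distributive residuated lattice with least element $0$. The varieties in (1) contain $\m L$, those in (2) contain $\Tw(\m L,0)$, and those in (3) contain $\Tw(\m L,e)$. So in each variety the inequation of Theorem~\ref{reduction} holds iff $\mathcal T$ has no run of width $N_k$. Hardness follows from Lemma~\ref{tiling}, since \Tower\ is closed under complements.

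An elementary bound on the size of countermodels would give an elementary decision procedure, which is impossible.
\end{proof}

The same proof shows that every class of distributive residuated lattices containing all the finite commutative integral ones has a \Tower-hard equational theory, and that this remains true when further operations are added.

Recall that a formula $\varphi$ in the language $\{\wedge,\vee,\to,\inv\}$ is a theorem of RW iff $e\le\varphi$ holds in all commutative distributive involutive residuated lattices. Likewise, a formula in $\{\wedge,\vee,\to\}$ is a theorem of $\mathrm{RW}_+$ iff $e\le\varphi$ holds in all commutative distributive residuated lattices; see \cite{Res}.

\begin{cor}
The logics $\mathrm{RW}$ and $\mathrm{RW}_+$ have the finite model property, and theoremhood in each of them is \Tower-complete.
\end{cor}

\begin{proof}
By Theorem~\ref{main} and its proof, we only have to eliminate products from $(E_{\mathcal C})$ in the commutative case. On the right side, replace each product $uv$ by $(u\to(v\to z))\to z$, with a new variable $z$ for each occurrence. This term is always above $uv$, and it equals $uv$ when $z$ is given the value of $uv$. The right side is built from monotone operations, so the new inequation holds in exactly the same commutative algebras as the old one. All the remaining products disappear if we rewrite $a\le b$ as $e\le a\to b$ and use the law $uv\to w=u\to(v\to w)$.
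\end{proof}

Our reduction is exponential in $k$, and we have not determined the exact height of the tower as a function of the length of the equation.

\end{document}
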